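# Survival probability approach to the population control bias in full configuration interaction quantum Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without a sign problem, the shift estimator of full configuration interaction quantum Monte Carlo (FCIQMC) is known to lie above the ground state energy. We determine by how much. For weakly damped population control, the bias is asymptotically equal to the extinction probability of the walker population, integrated over constant values of the shift. The formula holds for any irreducible stoquastic Hamiltonian, and its conditions can be met with far fewer walkers than are needed for $1/N_\mathrm{w}$ scaling. It implies that the decay exponent of the bias is fixed by the Rényi participation entropies of the ground state. For the Bose-Hubbard chain at unit filling we prove that every exponent between 0 and 1 occurs without interactions. Deep in the Mott phase, the mean exponent is $O(1/\ln(U/J))$ over an exponentially long range of walker numbers.

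## I. INTRODUCTION

Projector Monte Carlo methods represent a ground state by walkers that multiply and die. Feedback keeps their number $N_\mathrm{w}$ stable, and this feedback biases the energy. In FCIQMC [1] it acts through a scalar shift $S$, whose mean also estimates the ground state energy $E_0$.

The population control bias is usually argued to scale as $1/N_\mathrm{w}$ [2–4]. Rigorous estimates of this order exist for related particle methods [5], but their constants can grow exponentially with system size. Simulations of large systems show slower decay [6,7].

Brand, Yang and Pahl [8] showed within an Itô approximation that $\langle S\rangle\ge E_0$ when there is no sign problem. They expressed the difference as a covariance and evaluated it for a single particle. For the Bose-Hubbard chain they measured non-universal decay exponents as small as 0.4, which their scalar model does not reproduce. A 2026 account still reports this slow decay as an observation [9].

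The ideas closest to ours come from population genetics. Hallatschek [10] linked the size of an adapting population to the survival probability of a branching process, by imposing a specially tuned constraint. Fisher [11] studied this link heuristically for populations of fixed size. Anomalous exponents were predicted for semi-pushed fronts [12], and related one-dimensional branching models have rigorous stable limits [13]. We are not aware of a corresponding theorem for a general many-body Hamiltonian.

We obtain the following results.

* The inequality $\langle S\rangle\ge E_0$ is sharpened to an asymptotic equality, Eq. (11), with a controlled relative error.
* Up to polynomial factors, the bias is an explicit sum over ground state amplitudes, Eq. (9).
* The exponent of the bias follows from a Legendre transform of the participation entropies, Eq. (14).
* Non-universal scaling is proved for the Bose-Hubbard chain, both at $U=0$ and in the Mott phase.

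We treat integer walkers, vanishing time step, and the original control of Ref. [1] with polynomially weak damping. The simulations of Ref. [8] used stronger damping, and we do not claim to derive their measured exponents. All results are analytical.

Section II defines the process. Section III states the formula and its consequences, and Sec. IV derives it. Section V treats the Bose-Hubbard chain, and Sec. VI concludes. The appendices prove the supporting estimates.

## II. FCIQMC EQUATIONS IN CONTINUOUS TIME

Let $H$ be a finite, real symmetric, irreducible matrix with non-positive off-diagonal elements. Its ground state $\phi$ is positive, and we take $\sum_i\phi_i^2=1$. Write

$$G\equiv E_0-H=K-D, \tag{1}$$

where $K\ge0$ is off-diagonal and $D_i=H_{ii}-E_0>0$. Energies are measured in units of $\Gamma=\max_i(D_i+\sum_jK_{ij})$.

There are $c_i$ walkers on configuration $i$, and $N_\mathrm{w}=\sum_ic_i$. The shift update of Ref. [1] conserves $S+\kappa\ln N_\mathrm{w}$, where $\kappa=\zeta/\delta\tau$ is the damping parameter divided by the time step. Thus

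$$\sigma\equiv S-E_0=-\kappa\ln(N_\mathrm{w}/N_\mathrm{t}), \tag{2}$$

with $N_\mathrm{t}$ fixed by the initial condition. For $\delta\tau\to0$, spawning and death define a Markov process with generator

$$\mathcal AF=\sum_{ij}K_{ij}c_j[F(c+e_i)-F(c)]+\sum_j(D_j-\sigma)c_j[F(c-e_j)-F(c)]. \tag{3}$$

Cloning does not occur under the conditions used below, since $\sigma<D_j$.

The size of the problem is measured by any integer $L$, larger than an absolute constant, such that

$$L\ge\max\Big\{\frac1{E_1-E_0},\ \max_i\frac1{D_i},\ \max_i\ln\frac1{\phi_i}\Big\}. \tag{4}$$

Here $E_1$ is the first excited energy. In our applications $L$ is polynomial in the number of lattice sites. The constants $C$ and those in $O(\cdot)$ are absolute.

A run ends if the population dies out or exceeds a memory limit of $e^{4L}$ walkers. The states reachable from one walker form a finite communicating class. The surviving runs therefore have a unique steady state, the quasi-stationary distribution [14], which is continuous in $N_\mathrm{t}$. We denote its averages by $\langle\cdot\rangle$ and put $\bar N=\langle N_\mathrm{w}\rangle$. It satisfies

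$$\langle\mathcal AF\rangle=\lambda_0\,[F(0)-\langle F\rangle]+\lambda_1\,[F_\mathrm{over}-\langle F\rangle]. \tag{5}$$

Here $\lambda_0$ and $\lambda_1$ are the rates of extinction and overflow, and $F_\mathrm{over}$ is the mean of $F$ at overflow. We will prove that $\lambda=\lambda_0+\lambda_1$ is negligible.

## III. FORMULA FOR THE POPULATION CONTROL BIAS

### A. Survival at constant shift

Suppose the shift is frozen at $E_0+\eta$, with $0<\eta<\Delta\equiv\min_iD_i$. The walkers then form a supercritical branching process. The probability $w_i$ that the family of one walker on $i$ survives forever is the unique nonzero solution in $[0,1]$ of [15]

$$(Gw)_i+\eta w_i=w_i(Kw)_i. \tag{6}$$

Let $z(\eta)=\phi\cdot w$. A Poisson population of mean size $N$, drawn from $\phi/\|\phi\|_1$, dies out with probability $e^{-Nz/\|\phi\|_1}$. We define

$$B(N)=\int_0^\Delta\exp\Big[-\frac{N\,z(\eta)}{\|\phi\|_1}\Big]d\eta . \tag{7}$$

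A simpler quantity involves only the ground state:

$$\varepsilon(N)=\sum_i\phi_i^2\,\min\Big(1,\frac{\phi_i\|\phi\|_1}{N}\Big). \tag{8}$$

Appendix A proves that $\varepsilon(N)\ge1/(1+N)$ and, for all $N>0$,

$$\frac{\varepsilon(N)}{90L^2}\le B(N)\le 90L^2\,\varepsilon(N). \tag{9}$$

### B. Shift estimator

Our main result is the following. *Suppose that*

$$e^{-L}\le\kappa\le L^{-30},\qquad 1\le N_\mathrm{t}\le e^{L},\qquad \varepsilon(\max\{N_\mathrm{t},\bar N\})\le\kappa^4. \tag{10}$$

*Then $\lambda\le3e^{-L^3}$, $\bar N\ge[1-O(1/L)]N_\mathrm{t}$, and*

$$\boxed{\ \langle S\rangle-E_0=\Big[1+O\Big(\frac{\ln L}{L}\Big)\Big]B(\bar N).\ } \tag{11}$$

The powers in Eq. (10) have not been optimized. For $\kappa=L^{-30}$, the last condition requires only that $\varepsilon$ be polynomially small. The function $B$ does not depend on $\kappa$, so in this regime Eq. (11) also confirms the independence of the damping predicted in Ref. [8].

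Every $N\le e^L/2$ with $\varepsilon(N)\le\kappa^4$ occurs as $\bar N$ for some $N_\mathrm{t}$. Indeed, at $N_\mathrm{t}=1$ we have $\langle S\rangle\le E_0$, so Eq. (10) must fail and $\bar N<N$. At $N_\mathrm{t}=e^L$ we have $\bar N>N$. Continuity gives the claim.

### C. Scaling with walker number

For a fixed matrix and $N\to\infty$, Eqs. (A3) and (A4) give

$$B(N)\sim\frac{\|\phi\|_1}{N}\sum_i(H_{ii}-E_0)\phi_i^3 . \tag{12}$$

For one particle on a ring with hopping $J$ this is $2J/N$, as found in Ref. [8].

Large systems behave differently. Consider Hamiltonians on $M\to\infty$ sites, with $L\ge M^2$ polynomial in $M$ and $\kappa=L^{-30}$. Put

$$Z_q=\sum_i\phi_i^q,\qquad f(q)=\lim_{M\to\infty}M^{-1}\ln Z_q,\qquad s_\alpha=f(1)+f'(2+\alpha). \tag{13}$$

The Rényi participation entropy of order $q/2$ is $f(q)/(1-q/2)$ per site. Suppose that $f$ exists and is differentiable and strictly convex. Then, for $\bar N=e^{sM}$ with $s>s_0$,

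$$\langle S\rangle-E_0=e^{-MI(s)+o(M)},\qquad I(s)=\max_{0\le\alpha\le1}\big[\alpha s-\alpha f(1)-f(2+\alpha)\big]. \tag{14}$$

To prove this, use $\min(1,x)\le x^\alpha$ in Eq. (8):

$$\varepsilon(N)\le(\|\phi\|_1/N)^\alpha Z_{2+\alpha}. \tag{15}$$

Choose the maximizing $\alpha$, which solves $s_\alpha=s$, or equals 1 if $s\ge s_1$. Under the weights $\phi_i^{2+\alpha}/Z_{2+\alpha}$, Chernoff's bound gives $M^{-1}\ln\phi_i\to f'(2+\alpha)$ in probability. On these typical configurations the inequality $\min(1,x)\le x^\alpha$ loses only a factor $e^{o(M)}$. Hence $\varepsilon=e^{-MI(s)+o(M)}$. Since $I(s)>0$, Eq. (10) holds, and Eqs. (9) and (11) give Eq. (14).

The local decay exponent is $I'(s)$, which equals $\alpha$ at $s=s_\alpha$. It rises continuously from 0 to 1 across the window $e^{s_0M}<\bar N<e^{s_1M}$. The threshold $s_0$ is the relative entropy per site of $\phi^2$ with respect to $\phi/\|\phi\|_1$, as in ordinary importance sampling [16].

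## IV. EXACT RELATIONS AND A SCALAR REDUCTION

### A. A family of sum rules

Mark each walker on $i$ independently with probability $u_i$. Let $F_u(c)=1-\prod_i(1-u_i)^{c_i}$ be the probability of at least one mark, and $\Pi_u(c)\le F_u(c)$ the probability of exactly one. Equation (3) gives

$$\mathcal AF_u=\sum_j\frac{\partial F_u}{\partial u_j}\big[(Gu)_j-u_j(Ku)_j\big]+\sigma\Pi_u,\qquad \Pi_u=\sum_ju_j\frac{\partial F_u}{\partial u_j}. \tag{16}$$

Taking $u=w$ from Eq. (6), we obtain for every $\eta$

$$\big\langle(S-E_0-\eta)\,\Pi_w\big\rangle=\langle\mathcal AF_w\rangle . \tag{17}$$

By Eq. (5), the right hand side contains only termination terms. Let $\Phi=\phi\cdot c$ be the ground state overlap. As $\eta\to0$ we have $\Pi_w/z\to\Phi$, and Eq. (17) reduces to the covariance identity of Refs. [4,8]. The whole family determines the bias.

### B. Integrating the sum rules

Write $\bar\Phi=\langle\Phi\rangle$. Under Eq. (10), Appendix B proves the stated bounds on $\lambda$ and $\bar N$, together with

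$$\langle c_i\rangle=[1+O(L^{-8})]\,\bar\Phi\phi_i,\qquad \Pr\{\Phi<(1-C/L)\bar\Phi\}\le e^{-L^3}. \tag{18}$$

Let $\eta(z)$ be the inverse of $z(\eta)$, continued by the constant $\Delta$. Then

$$b(X)\equiv B(\|\phi\|_1X)=\int_0^\infty\eta(z)\,Xe^{-zX}dz . \tag{19}$$

Equation (9) gives $b(\bar\Phi)\ge e^{-5L}$.

We integrate Eq. (17) against $dz/z$ from 0 to $z_1=8L/\bar\Phi$. By Eq. (A5), $\eta(z_1)=O(L^3)\varepsilon(\bar N)$. This is both $O(L^5)b(\bar\Phi)$ and smaller than $\kappa$, so $|\sigma-\eta|=O(L\kappa)$ on the range of integration. Also $F_w\le c\cdot w\le2z\Phi$, so the right hand side integrates to $O(e^{-L^2})$.

Le Cam's Poisson approximation [17] states that $|\Pi_w-(c\cdot w)e^{-c\cdot w}|\le\sum_ic_iw_i^2$. The function $xe^{-x}$ is 1-Lipschitz. Equations (18) and (A4) therefore give

$$\big\langle|\Pi_w-z\Phi e^{-z\Phi}|\big\rangle\le2\bar\Phi\sum_i\phi_i\big(w_i^2+|w_i-z\phi_i|\big)=O(L^2)\,\eta z\bar\Phi .$$

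Replacing $\Pi_w$ by $z\Phi e^{-z\Phi}$ thus changes the integral by $O(L^9\kappa)\,b(\bar\Phi)$. What remains is

$$\int_0^{z_1}[\sigma-\eta(z)]\,\Phi e^{-z\Phi}dz=\sigma-b(\Phi)+O(e^{-z_1\Phi}).$$

Equation (18) gives $\langle e^{-z_1\Phi}\rangle\le2e^{-7L}$. Hence

$$\langle S\rangle-E_0=\langle b(\Phi)\rangle+O(L^{-21})\,b(\bar\Phi). \tag{20}$$

By Eq. (7), $b$ is decreasing, log-convex and at most 1. By Eq. (9), $b(X/2)=O(L^4)b(X)$. Together these imply $|d\ln b/d\ln X|=O(\ln L)$. Jensen's inequality and Eq. (18) now give

$$b(\bar\Phi)\le\langle b(\Phi)\rangle\le[1+O(\ln L/L)]\,b(\bar\Phi).$$

Since $\bar N=[1+O(L^{-8})]\|\phi\|_1\bar\Phi$, this proves Eq. (11).

A scalar model with Gaussian noise of variance proportional to $N_\mathrm{w}$, as in Ref. [8], corresponds to a linear function $\eta(z)$. The slower power laws come from the saturation of the survival probability on configurations with large $\phi_i$.

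## V. APPLICATION TO THE BOSE-HUBBARD CHAIN

We take $M$ bosons on a ring of $M$ sites, in the occupation number basis:

$$H=-J\sum_l(a_l^\dagger a_{l+1}+\mathrm{h.c.})+U\sum_ln_l(n_l-1). \tag{21}$$

The multifractality of its ground state was studied in Ref. [18]. In both cases below, $L=M^3$ is admissible for large $M$, and we set $\kappa=L^{-30}$.

### A. Ideal Bose gas

For $U=0$ we have $\Gamma\le5JM$, $H_{ii}-E_0=2JM$, and a gap of $2J[1-\cos(2\pi/M)]$. The ground state is multinomial, $\phi^2=M!/(M^M\prod_ln_l!)$. Stirling's formula and the local central limit theorem give

$$f(q)=-\frac q2+\min_{x>0}\ln\sum_{k\ge0}\frac{x^{k-1}}{(k!)^{q/2}} . \tag{22}$$

The terms of the series at the minimizer define a distribution of $k$, under which $f''(q)=\frac14\min_t\operatorname{var}(\ln k!-tk)>0$. Equation (14) therefore applies, and **every exponent between 0 and 1 occurs**. Summing the series gives $s_0\approx0.017$ and $s_1\approx0.042$. Interactions are not needed for non-universal scaling.

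### B. Mott insulator

Fix a sufficiently small $g=J/U>0$, and put $\alpha=1/\ln(1/g)$. Let $\phi_\mathrm{M}$ be the amplitude of the configuration with one boson on every site. Appendix C verifies Eq. (4) and proves

$$Z_{2+\alpha}\le e^{-2C_1g^2M},\qquad \phi_\mathrm{M}^2\ge e^{-C_2g^2M}, \tag{23}$$

with absolute constants $C_1,C_2>0$. Define

$$N_1=\|\phi\|_1e^{-C_1g^2M/\alpha},\qquad N_2=\|\phi\|_1\phi_\mathrm{M}.$$

Then $\ln(N_2/N_1)\ge\frac12C_1g^2M\ln(1/g)$. Equation (15) gives $\varepsilon(N_1)\le e^{-C_1g^2M}$, so Eq. (11) applies on the whole range $N_1\le\bar N\le N_2$. A single term of Eq. (8) gives $\varepsilon(N_2)\ge e^{-C_2g^2M}$. For large $M$, the mean exponent over this range therefore obeys

$$\frac{1}{\ln(N_2/N_1)}\,\ln\frac{\langle S\rangle_{N_1}-E_0}{\langle S\rangle_{N_2}-E_0}\ \le\ \frac{C}{\ln(U/J)} . \tag{24}$$

The exponent can be arbitrarily small at strong interaction, even where the bias is already exponentially small in $M$. This agrees with the trend seen in Ref. [8].

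## VI. CONCLUSION

Under weak damping, the bias of the FCIQMC shift is determined by the deterministic equation (6). Its dependence on the walker number reflects the distribution of ground state amplitudes. The law $1/N_\mathrm{w}$ is the endpoint of a continuous range of exponents, and reaching it can take exponentially more walkers than making the bias small.

Weak damping is used in the proof to keep the shift close to $E_0$ while excited components relax. Strong damping, forced population control, and walker numbers below the entropy threshold remain outside our result.

## Appendix A: Bounds on the survival probability

Products of vectors and inequalities between them are taken entrywise. Put $\tau=3L^2$ and $\|v\|=\sum_i\phi_i|v_i|$. The non-negative matrix $e^{tG}$ is a contraction in this norm. Equation (4) gives

$$|(e^{\tau G})_{ij}-\phi_i\phi_j|\le e^{-3L}\le e^{-L}\phi_i\phi_j. \tag{A1}$$

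Let $v\ge0$. If $Gv\ge-\beta v$, then $e^{t(G+\beta)}v$ increases with $t$. If $Gv\le\beta v$, then $e^{t(G-\beta)}v$ decreases. In the two cases we obtain, respectively,

$$v\le e^{\beta\tau}(1+e^{-L})(\phi\cdot v)\phi,\qquad v\ge e^{-\beta\tau}(1-e^{-L})(\phi\cdot v)\phi. \tag{A2}$$

Equation (6) implies

$$(D-\eta)w\le Kw\le w,\qquad -\eta w\le Gw\le w,\qquad \eta z=\|wKw\|. \tag{A3}$$

Survival is monotone in $\eta$. Taking monotone limits in Eq. (6) and using uniqueness shows that $z(\eta)$ is continuous and strictly increasing. Equation (A3) gives $z(0^+)=0$.

We have $w-z\phi=-\int_0^\infty e^{tG}Gw\,dt$ and $\|Gw\|\le2\eta z$. On vectors orthogonal to $\phi$, Eq. (A1) shows that $e^{\tau G}$ at least halves the norm. Together with Eq. (A3), this gives for $\eta\le\Delta/2$

$$\|w-z\phi\|\le4\tau\eta z,\qquad \eta z\le\|w^2\|\le2L\eta z. \tag{A4}$$

Let $r(z)=\sum_i\phi_i^2\min(1,z\phi_i)$. Then $\varepsilon(N)=r(\|\phi\|_1/N)$, and $r(kz)\le kr(z)$ for $k\ge1$. We claim that

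$$\frac{r(z)}{32L^2}\le\eta(z)\le24L^2r(z). \tag{A5}$$

For $\eta\le1/(2\tau)$, Eq. (A2) gives $w\le2z\phi$, so $\eta z\le\|w^2\|\le4zr(z)$. For larger $z$, monotonicity gives $r(z)\ge1/(8\tau)$, while $\eta\le1$. This proves the upper bound.

The lower bound is trivial for $\eta>\Delta/2$. Otherwise we split the sum defining $r$ and use Eq. (A4). Configurations with $w_i\ge z\phi_i/2$ contribute at most $4\|w^2\|/z\le8L\eta$. The others contribute at most $2\|w-z\phi\|/z\le8\tau\eta$.

Inserting Eq. (A5) into Eq. (19) proves Eq. (9). Finally, $\min(1,x)\ge1/(1+x^{-1})$ and Jensen's inequality give $\varepsilon(N)\ge1/(1+N)$.

## Appendix B: Concentration of the ground state overlap

Assume Eq. (10). Put $\delta=L^{-8}$ and $a=4L\kappa$, so that $|\sigma|\le a$. Note that $e^{-L}N_\mathrm{w}\le\Phi\le N_\mathrm{w}$ and $\mathcal A\Phi=\sigma\Phi$. We use three elementary facts.

(i) For $F\ge0$, Eq. (5) gives $\langle\mathcal AF\rangle\ge-\lambda\langle F\rangle$.

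(ii) If $F$ increases and $F'$ decreases with $c$, their jumps have opposite signs. Hence $\mathcal A(FF')\le F\mathcal AF'+F'\mathcal AF$.

(iii) For $v=\phi$ or $v=w$, the variable $X=c\cdot v$ has jumps of size at most 1. Since $Kv\le v$, their rate-weighted squares sum to at most $3X$. The Taylor remainder in $\mathcal AF(X)$ is thus at most $\frac32X\sup_{|X'-X|\le1}|F''(X')|$.

### 1. Termination rates and mean vector

For $F=\Phi-e^{-3L}\Phi^2$, fact (iii) gives
$$\mathcal AF\ge\sigma F-e^{-3L}\Phi(\sigma\Phi+3).$$
If $\Phi\ge e^{3L}/2$, then $\sigma\le-\kappa$ and the last term is non-negative. Otherwise $\Phi\le2F$, and the last term is at least $-2aF$. The positive part thus obeys $\mathcal AF_+\ge-3aF_+$. It vanishes on all terminal states, so Eq. (5) gives $\lambda\le3a$.

Next take $F=(\Phi+k)^k$ with $k=L^3$. Then
$$\mathcal AF\le k\Phi(\Phi+k)^{k-1}\Big[\sigma+\frac{5k}{\Phi+k}\Big].$$
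For $\Phi\ge e^{2L}$ we have $\sigma\le-L\kappa$, and so $(\mathcal A+\lambda)F\le-\kappa F$. Elsewhere $(\mathcal A+\lambda)F\le7k(2e^{2L})^k$. Overflow occurs only from states with $F\ge e^{3Lk}$, at rate at most $e^{4L}$. By (i),
$$\lambda_1\le7k\kappa^{-1}e^{4L}(2e^{-L})^k\le e^{-L^3}.$$

Equation (5) with $F=c_i$ now gives
$$-4a\langle c\rangle\le G\langle c\rangle\le4a\big(\langle c\rangle+e^{-L^2}\phi\big).$$
Applying Eq. (A2) to $\langle c\rangle$ and to $\langle c\rangle+e^{-L^2}\phi$ proves the first part of Eq. (18).

Put $\Phi_0=\max\{\bar\Phi,N_\mathrm{t}/\|\phi\|_1\}$, so that $r(1/\Phi_0)\le2\kappa^4$. For the rest of this appendix fix $z=\kappa^{-2}/\Phi_0$, with its $\eta$ and $w$. Appendix A gives

$$\eta\le48L^2\kappa^2,\qquad e^{-4L^2}z\le w_i\le(1+\delta)z\phi_i. \tag{B1}$$

### 2. Typical walker number at given overlap

The control responds to $\ln N_\mathrm{w}$, whereas $\bar N$ may be dominated by rare bursts. We therefore construct a function $h$ that relates $\ln N_\mathrm{w}$ to the overlap.

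For $0<y\le1$, let $u_t$ solve $\dot u=Gu-uKu$, with all entries initially equal to $y$. Its $i$th entry is the mean of $1-(1-y)^{N_\mathrm{w}(t)}$ for one initial walker on $i$ at constant shift $E_0$. It is therefore increasing and concave in $y$. By Eq. (16),

$$|\partial_tF_{u_t}-\mathcal AF_{u_t}|\le aF_{u_t}. \tag{B2}$$

The vector $e^{-\eta t}w$ is a subsolution of this order-preserving flow. Comparison at $y=1$ and concavity give $\phi\cdot u_t\ge yz/2$ for $t\le T\equiv L^8\tau$. Also, $\phi\cdot u_t$ decreases from $y\|\phi\|_1$. Its logarithm thus drops by at most $5L$ on $[0,T]$.

Put $y_0=e^{-6L}$. Among the $L^8$ consecutive intervals of length $\tau$, choose one, $[t_1,t_1+\tau]$, on which this drop integrates to at most $30L^{-6}$ against $dy/y$ on $[y_0,1]$. Define $Y(y)=\phi\cdot u_{t_1}$ and $u=u_{t_1+\tau}$. Since $u\le e^{\tau G}u_{t_1}$, we have

$$u\le(1+e^{-L})Y\phi,\qquad\int_{y_0}^1\frac{\|u-Y\phi\|}{Y}\frac{dy}y=O(L^{-6}). \tag{B3}$$

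The second bound uses $\|u-Y\phi\|\le2e^{-L}Y+Y-\phi\cdot u$.

Now set
$$h(X)=\int_0^1\big(1-e^{-XY(y)}\big)\frac{dy}y .$$
This function is increasing and concave, with $h(0)=0$. Let $\gamma$ be Euler's constant. From $yY'\le Y\le y\|\phi\|_1$ we obtain

$$h(X)\le\ln(X\|\phi\|_1)+\gamma+\frac1{X\|\phi\|_1},\qquad Xh'(X)\ge1-e^{-XY(1)}\ge\tfrac12, \tag{B4}$$

where the last inequality holds for $X\ge2\kappa^2\Phi_0$. In particular $h=O(L)$ for all arguments used below.

For $F_y=1-(1-y)^{N_\mathrm{w}}$, the analogous integral is a harmonic number, so

$$0\le\int_0^1F_y\frac{dy}y-\ln N_\mathrm{w}-\gamma\le\frac1{N_\mathrm{w}}. \tag{B5}$$

In both integrals, the range $y<y_0$ contributes $O(e^{-L})$.

### 3. Lower tail

Let $h_*=\ln N_\mathrm{t}+\gamma+\lambda/\kappa$. We show that if $L^{-3}\Phi_0\le\Phi_*\le2\Phi_0$ and $h(\Phi_*)\le h_*+\delta$, then

$$\Pr\{\Phi<(1-L^{-3})\Phi_*\ \text{ or }\ N_\mathrm{w}=1\}\le e^{-L^3}. \tag{B6}$$

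Put $W=c\cdot w$, $W_0=\kappa^{-3/2}$ and $V=W+W_0$. For an integer $1\le p\le L^7$, let $\langle\cdot\rangle_p$ be the normalized average with weight $WV^{-p-1}$. Fact (iii) and $Gw\ge-\eta w$ give

$$\mathcal AV^{-p}\le pWV^{-p-1}(\eta-\sigma+6p/W_0)\le2paV^{-p}. \tag{B7}$$

Here $\eta+6p/W_0=O(\kappa\delta)$. By convexity, $W_0^{-p}-V^{-p}\ge pWV^{-p-1}$. Equation (5) then yields
$$\langle\mathcal AV^{-p}\rangle\ge\lambda_0p\langle WV^{-p-1}\rangle-\lambda_1\langle V^{-p}\rangle.$$
The last term is negligible, since $V/W\le e^{5L^2}$ by Eq. (B1). It follows that $\langle\sigma\rangle_p\le-\lambda+O(\kappa\delta)$, that is,

$$\langle\ln N_\mathrm{w}\rangle_p+\gamma\ge h_*-O(\delta). \tag{B8}$$

Let $X=(1-L^{-4})\Phi_*$, and suppose that $\langle V\rangle_p\le zX$. We derive a contradiction to Eq. (B8).

For increasing $F\ge0$, facts (i) and (ii) and Eq. (B7) give
$$\langle V^{-p}\mathcal AF\rangle\ge-5pa\langle V^{-p}F\rangle.$$
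We use this twice, noting that $paT=O(L^{-12})$.

First take $F=c_i$. The vector $v=\langle V^{-p}c\rangle$ obeys $Gv\ge-6pav$, so $v\le(1+\delta)(\phi\cdot v)\phi$. The vector $d=(1+\delta)z\phi-w$ is non-negative, with $\|d\|=\delta z$. Thus $v\cdot d\le2\delta z\,\phi\cdot v$ and $v\cdot w\ge(1-\delta)z\,\phi\cdot v$. Second, take $F=F_{u_t}$ and integrate over $t$ using Eq. (B2). The two results are

$$\langle V^{-p}c\cdot d\rangle\le3\delta\langle V^{-p}W\rangle,\qquad\langle V^{-p}F_y\rangle\le(1+\delta)\langle V^{-p}F_u\rangle. \tag{B9}$$

Consider $y$ with $XY\le L$, and put $\theta=Y/z\le2L^4\kappa^2$. By Eq. (B3), $u\le\theta(w+d)$. Since $1-\theta w_i\ge(1-\theta)^{w_i}$,
$$F_u\le1-(1-\theta)^W+\theta\,c\cdot d .$$
Moreover, $(V/W)[1-(1-\theta)^W]\le1-(1-\theta)^W+2\theta W_0$. Equation (B9) and Jensen's inequality give

$$\langle F_y\rangle_p\le(1+\delta)\big[1-(1-\theta)^{zX}+2\theta W_0+3\delta XY\big]\le1-e^{-XY}+O(L\delta).$$

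For $XY>L$ the final bound is trivial. Integrating with Eqs. (B4) and (B5), we find
$$\langle\ln N_\mathrm{w}\rangle_p+\gamma\le h(X)+O(L^{-6})\le h_*-\tfrac13L^{-4}.$$
This contradicts Eq. (B8).

Hence $\langle V\rangle_p>zX$, or $\langle WV^{-p-1}\rangle\le\langle WV^{-p}\rangle/(zX)$, for every $p\le L^7$. Since $\langle W/V\rangle\le1$, iteration gives $\langle WV^{-p-1}\rangle\le(zX)^{-p}$ at $p=L^7$.

On the event in Eq. (B6), we have $V\le(1-\frac12L^{-3})zX$ and $W\ge e^{-4L^2}z$. Its probability is therefore at most $Xe^{4L^2-L^4/2}\le e^{-L^3}$.

### 4. Locating the mean overlap

If $\Phi_0>\bar\Phi$, then $1/(1+N_\mathrm{t})\le2\kappa^4$, and Eq. (B4) allows the choice $\Phi_*=\Phi_0$ in Eq. (B6). In every case, therefore, $\bar\Phi\ge(1-2L^{-3})\Phi_0$. This proves $\bar N\ge[1-O(1/L)]N_\mathrm{t}$.

Let $\langle\cdot\rangle_\Phi$ be the normalized average with weight $\Phi$. Fact (i) gives $\langle\sigma\rangle_\Phi\ge-\lambda$, so $\langle\ln N_\mathrm{w}\rangle_\Phi+\gamma\le h_*$. Also
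$$\frac{\Phi}{N_\mathrm{w}}\le\kappa\bar\Phi+\sum_{\phi_i>\kappa\bar\Phi}c_i\phi_i,$$
which gives $\langle1/N_\mathrm{w}\rangle_\Phi\le\kappa+2r(1/(\kappa\bar\Phi))=O(\kappa)$.

Facts (i) and (ii) and Eq. (B2) give $\partial_t\langle\Phi(1-F_{u_t})\rangle\ge-5a\bar\Phi$. Hence $\langle F_y\rangle_\Phi\ge\langle F_u\rangle_\Phi-\delta$. By concavity of $1-e^{-x}$,
$$F_u\ge1-e^{-c\cdot u}\ge1-e^{-Y\Phi}-\frac{c\cdot|u-Y\phi|}{Y\Phi}.$$
The $\Phi$-weighted mean of the last fraction is at most $2\|u-Y\phi\|/Y$. Integrating with Eqs. (B3) and (B5), we obtain

$$\langle h(\Phi)\rangle_\Phi\le h_*+O(L^{-6}). \tag{B10}$$

The event $\Phi<L^{-2}\bar\Phi$ has $\Phi$-weighted probability at most $L^{-2}$. Equations (B4) and (B10) thus imply
$$h_*\ge h(L^{-2}\bar\Phi)-O(1/L)>h(L^{-3}\Phi_0).$$
Let $\Phi_*$ be the largest number in $[L^{-3}\Phi_0,2\Phi_0]$ with $h(\Phi_*)\le h_*$. Equation (B6) gives $\bar\Phi\ge(1-2L^{-3})\Phi_*$. Hence $\Phi_*<2\Phi_0$ and $h(\Phi_*)=h_*$.

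By Eq. (B6) and concavity, $h(\Phi)\ge h_*-O(L^{-2})$ outside an event of $\Phi$-weighted probability at most $2e^{-L^3}$. On the event $\Phi\ge(1+1/L)\Phi_*$, Eq. (B4) gives $h(\Phi)\ge h_*+1/(4L)$. By Eq. (B10), this event has $\Phi$-weighted probability $O(1/L)$. Therefore
$$[1-O(1/L)]\bar\Phi\le(1+1/L)\Phi_*.$$

Equation (B6) now gives the second part of Eq. (18). It also gives $\lambda_0\le2\Pr\{N_\mathrm{w}=1\}\le2e^{-L^3}$.

## Appendix C: Ground state of the Mott insulator

We restore physical units. At unit filling the interaction equals $U\sum_l(n_l-1)^2$. We write it as $U\sum_lh_l$, with bond terms $h_l=\frac12[(n_l-1)^2+(n_{l+1}-1)^2]$.

### 1. Participation entropy

Place the state $|1,1\rangle+(g/\sqrt2)|2,0\rangle$ on $\lfloor M/2\rfloor$ disjoint bonds, and one boson on any remaining site. This trial state gives $E_0\le-JgM/4$.

For $2\le q\le3$, average the identity $-E_0=\sum_jK_{ij}\phi_j/\phi_i-H_{ii}$ with weights $p_i=\phi_i^q/Z_q$. For each bond, condition on all occupations outside it. This fixes the number $m$ of bosons on the bond and leaves a conditional law $\tilde p$. The hopping contribution of the bond is
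$$\sum_{ij}K_{ij}\,\tilde p_i^{\,1-1/q}\tilde p_j^{\,1/q}.$$

By Young's inequality this is at most $J(m+1)$, while $Uh_l\ge U(m-2)^2/4$. For $m\ne2$ and $g\le1/16$, the net contribution is therefore non-positive. For $m=2$ there are four directed hops of amplitude $\sqrt2J$. The contribution is then at most $6J\rho^{1/q}$, where $\rho=1-\max\tilde p\le2/3$. Setting $\rho=0$ for $m\ne2$, we conclude that the mean of $t=\rho^{1/q}$ is at least $g/24$.

Values $t\ge g/48$ supply at least $g/48$ of this mean. For these values, the entropy of $\tilde p$ is at least
$$\rho\ln(1/\rho)=qt^q\ln(1/t)\ge C^{-1}t\,g^{q-1}\ln(1/g),$$
because $t^{q-1}\ln(1/t)$ is unimodal. The chain rule over disjoint bonds bounds the Shannon entropy of $p$ by
$$\mathcal S(q)\ge C^{-1}Mg^q\ln(1/g).$$

Finally, $\frac{d}{dq}(q^{-1}\ln Z_q)=-\mathcal S(q)/q^2$ and $Z_2=1$. Integration gives $\ln Z_{2+\alpha}\le-C^{-1}Mg^2(1-g^\alpha)$. Since $g^\alpha=1/e$, this is the first bound in Eq. (23).

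### 2. Amplitude of the Mott configuration

We use a space-time cluster decomposition in the spirit of Ref. [19]. Expand the return amplitude $R(t)=\langle1,\dots,1|e^{-tH}|1,\dots,1\rangle$ in hopping histories, all of which have positive weight.

A *segment* is a maximal time interval during which one site has a constant occupation $n\ne1$. Join the two hops at its ends. The connected components are called *clusters*. Each cluster is itself a valid history, and the weights factorize over clusters. Let $A$ be the total weight of single clusters that straddle time $t$. Dropping their compatibility constraints gives

$$R(2t)\le R(t)^2e^{A}. \tag{C1}$$

A hop has amplitude at most $J(\nu+1)$, where $\nu$ is the larger of its two occupations just before the hop. If $\nu\ge2$, assign to the hop a segment of occupation $\nu$ that ends there, and note that $\nu+1\le3(\nu-1)$. Each hop selects at most one segment, pointing to the past, so the selected segments are distinct and form a forest.

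Extend this forest to a spanning tree of the cluster, and drop the exponential factors of all other segments. A cluster with $k$ hops then has weight at most $(3J)^k\prod\omega(\ell)$. The product runs over the lengths $\ell$ of the tree segments, and
$$\omega(\ell)=\max_{m\ge1}me^{-Um^2\ell}\le(U\ell)^{-1/2}e^{-U\ell/2}.$$

One tree segment straddles $t$. There are $M$ choices for its site, and at most $C^k$ choices for the tree shape, bonds and hop directions. Integrating over the length and position of this segment gives $\int\ell\omega\,d\ell\le C/U^2$. Each of the other $k-2$ segments gives $\int\omega\,d\ell\le C/U$. Hence
$$A\le M\sum_{k\ge2}(Cg)^k\le C_2g^2M.$$

As $t\to\infty$, $R(t)\sim\phi_\mathrm{M}^2e^{-tE_0}$. Equation (C1) then gives the second bound in Eq. (23).

### 3. Size parameter

Theorem 1 of Ref. [20] concerns translation-invariant, finite-range, diagonal terms $h_l$ with a common, unique, gapped product ground state. They are perturbed by local forms bounded in modulus by $\alpha'h_l+\beta'$. For sufficiently small $\alpha'$ and $\beta'$, the periodic system has a unique ground state and a gap bounded below independently of its size. Infinite-dimensional sites are allowed.

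The hopping on a bond is bounded as a form by $n_l+n_{l+1}\le2h_l+2$, so the theorem applies for small $g$. By continuity in $g$, the ground state has $M$ particles.

We also have $\Gamma\le UM^2+5JM$ and $D_i\ge JgM/4$. Since $K_{ij}\phi_j\le D_i\phi_i$, one hop changes $\phi$ by a factor of at most $\Gamma/J$. Every configuration lies within $M^2$ hops of the Mott configuration, so
$$\ln(1/\phi_i)\le M^2\ln(\Gamma/J)+C_2g^2M.$$
Thus $L=M^3$ satisfies Eq. (4) for large $M$.
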